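\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\Pr{{\mathbb P}}

\title{A short analysis of the randomized embedding of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Sudakov and Vondr\'ak
that the random greedy algorithm embeds trees of nearly optimal size and degree
in graphs with few short paths between any two vertices. The proof compares
disjoint paths of the tree with ordinary random walks, and needs no tail
estimate beyond Markov's inequality. It also removes from the theorem the
dependence on the order of the host graph and the exponential trade-off between
the size and the degree of the tree. Their theorems on $C_4$-free graphs, graphs
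of given girth and $K_{s,t}$-free graphs, originally proved by separate
analyses, follow from the same lemma with no loss in the constants.
\end{abstract}

\section{Introduction}

An embedding of a tree $T$ in a graph $G$ is an injection $f:V(T)\to V(G)$ which
sends edges to edges. The simplest way to look for one is to grow it from the
root, placing each vertex at a random free neighbor of the image of its parent.
Our aim is to explain briefly why this works in locally sparse graphs, even when
$T$ has far more vertices than the minimum degree of $G$.

We write $|T|$ for the number of edges of $T$ and $\Delta(T)$ for its maximum
degree. Logarithms are natural. The integer $d$ is always a lower bound on the
degrees of $G$ and is assumed to be large. ``With high probability'' refers to
$d\to\infty$.

\subsection{Brief history}

\paragraph{Degrees and expansion.}
Degree conditions alone force only trees whose size is comparable to the
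degrees. The sharp statement for average degree is the Erd\H{o}s--S\'os
conjecture, recently proved by GPT-6 Astra (see \cite{RS}). Friedman and
Pippenger \cite{FP} found much larger trees in expanding graphs. Their method
was refined by Haxell \cite{H}, and Dellamonica and Kohayakawa \cite{DK} obtained
an algorithmic version of their theorem. These results do not concern the random
greedy algorithm.

\paragraph{Graphs with few short paths.}
That algorithm was analyzed by Sudakov and Vondr\'ak \cite{SV}.\footnote{All
statement numbers refer to the arXiv paper \cite{SV}. For the journal version
see \cite{SV2}.} In their terminology, $G$ has \emph{property
${\cal P}(d,k,t)$} if its minimum degree is at least $d$, and any two vertices
are joined by at most $d^{1/4}$ paths of length $k$ and at most $d^{k+1}/t$ paths
of length $k+1$. Their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 5.2]{SV}}]
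\label{thm:SV}
Suppose that an $n$-vertex graph $G$ has property ${\cal P}(d,k,t)$, where
$d\geq\log^8 n$ and $k\leq\log n$, and that $\epsilon,\delta>0$ satisfy
$(2k\epsilon)^{1/k}+\delta+1/k\leq 1$. If $\Delta(T)\leq\delta d$ and
$|T|\leq\epsilon t$, then the random greedy algorithm embeds $T$ in $G$ with
high probability.
\end{theorem}

They proved companion theorems for $C_4$-free graphs, $K_{s,t}$-free graphs and
graphs of given girth \cite[Theorems 2.1, 3.5 and 4.1]{SV}. We know of no proofs
of these four statements other than theirs.

\subsection{Our results}

We derive all four theorems from one lemma. The algorithm is shown to succeed
with high probability in each of the following cases.

\begin{enumerate}
\item $G$ has property ${\cal P}(d,k,t)$ with $2\leq k\leq d^{1/8}$, and
$\Delta(T)\leq(1-1/k)d$, $|T|\leq t/(5k)$. This contains Theorem~\ref{thm:SV}.
\item $G$ has girth at least $2k+1$, and $\Delta(T)\leq(1-2\epsilon)d$,
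$|T|\leq\frac14\epsilon d^k$, for constants $k\geq2$ and
$\epsilon\leq\frac1{2k}$. If $G$ is $C_4$-free and $\epsilon\leq\frac18$, the
same degree bound works with $|T|\leq\epsilon d^2$.
\item $G$ is $K_{s,t}$-free for constants $s\geq t\geq2$, and
$\Delta(T)\leq d/8$, $|T|\leq\frac1{64}s^{-1/(t-1)}d^{t/(t-1)}$.
\end{enumerate}

For comparison, Theorem~\ref{thm:SV} allows size only $2^{-\Theta(k)}t$ when
$\Delta(T)=d/4$, and the third result appears in \cite{SV} with $d/256$ in place
of $d/8$.

\subsection{Discussion}

\paragraph{What is simpler.}
The proof of Theorem~\ref{thm:SV} in \cite{SV} tracks the neighborhood of every
vertex of $G$. It extends $T$ by an auxiliary path, estimates the contribution
of each subtree conditioned on the embedding of the rest of the tree, splits the
levels into $k$ residue classes, and applies a supermartingale inequality to each
class. The companion theorems have their own analyses, with extra ``dangerous
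events'' in place of a union bound over $V(G)$.

Here we look only at the moment of failure. At that moment many tuples of
disjoint paths of $T$ end in a single neighborhood. On the other hand, any one
such tuple behaves almost like a tuple of ordinary random walks, and so is
unlikely to do this. Comparing the two counts finishes the proof.

\paragraph{What is borrowed.}
The algorithm, the device of stopping it at the first bad event, and the
observation that a vertex is almost determined by a few of its neighbors come
from \cite{SV}. So does the idea for handling large codegrees in
Section~\ref{sec:Kst}. Bounding an upper tail by counting tuples of disjoint
configurations is a known technique, see Erd\H{o}s and Tetali \cite{ET} and
Janson and Ruci\'nski \cite{JR}. Our count is closest to that of Warnke
\cite[Section 2]{W}. Multiplying one-step bounds for a random greedy embedding is
also the usual way to show that it is spread, see e.g.\ \cite{BLM}. Our
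contribution is Lemma~\ref{lem:tuple}, which makes this counting technique
applicable to the algorithm. The proofs below use no result of the cited papers.

\subsection{The algorithm}

Root $T$ anywhere. For every $v\in V(G)$ fix a set $N_+(v)\subseteq N(v)$ of at
least $d$ neighbors. A vertex of $G$ is \emph{occupied} if it is already the
image of a vertex of $T$, and \emph{free} otherwise.

\paragraph{Algorithm.}
{\em Place the root at any vertex of $G$. While possible, select an embedded
vertex $x$ with children that are not yet embedded, by any rule depending on the
past. Place these children one by one, each at a uniformly random free vertex of
$N_+(f(x))$. Fail if the free vertices run out.}

\medskip
The children of $x$ receive a uniformly random injection into the free part of
$N_+(f(x))$, so the order in which they are placed is immaterial. Algorithms 1
and 4 of \cite{SV} are the case $N_+(v)=N(v)$, and Algorithms 2 and 3 are the
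case $|N_+(v)|=d$. Two of them position the root by a preliminary walk, which
occupies no vertices. This is covered, since our bounds hold for every position
of the root.

\section{Embedding trees in graphs with few short paths}
\label{sec:general}

A \emph{random walk from $w$} is a sequence $w=w_0,w_1,\ldots,w_k$ in which each
$w_{i+1}$ is chosen uniformly from $N_+(w_i)$. It \emph{leads to $v$} if
$w_k\in N_+(v)$ and $w_0,\ldots,w_k,v$ are all distinct.

\begin{theorem}
\label{thm:general}
Let $k\geq2$, $D\geq1$, $p>0$ and $0<\rho\leq\frac12$. Suppose that
\begin{itemize}
\item[(a)] any two distinct vertices of $G$ are joined by at most $D$ paths of
length at most $k$;
\item[(b)] for all $w$ and $v$, a random walk from $w$ leads to $v$ with
probability at most $p$.
\end{itemize}
Let $\Delta(T)\leq(1-\rho)d$ and $p|T|\leq0.9\,\rho(1-\rho)^kd$. Then for every
integer $m$ with $2\leq m\leq\rho d/(100kD)$, the algorithm fails with
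probability at most $Dp^{-2}\,0.92^m$.
\end{theorem}

There is just one bad event to consider.

{\em Let $\cal B$ be the event that the algorithm selects a vertex $x$ for which
more than $\rho d$ vertices of $N_+(f(x))$ are occupied.}

Since $\Delta(T)\leq(1-\rho)d$, the algorithm succeeds unless $\cal B$ occurs.
We stop it at the first such $x$, before any child of $x$ is placed, and let $Y$
be the set of vertices of $T$ embedded in $N_+(f(x))$. Thus $|Y|>\rho d$. If
$\cal B$ does not occur, put $Y=\emptyset$. The vertex $x$ is not in $Y$ and has
no embedded descendants, so the following holds.
\begin{itemize}
\item[$(*)$] If $y\in Y$, and $z$ is $y$ or an ancestor of $y$, then the image of
the $z$--$y$ path of $T$, followed by $f(x)$, is a path in $G$.
\end{itemize}

\begin{definition}
The \emph{segment} of a vertex $y\in V(T)$ at distance at least $k$ from the root
consists of $y$ and its $k-1$ nearest ancestors. A tuple $(y_1,\ldots,y_m)$ of
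such vertices is \emph{separated} if its $m$ segments are pairwise disjoint.
\end{definition}

The next lemma does not require (a). We need only $h=2$ until
Section~\ref{sec:Kst}.

\begin{lemma}
\label{lem:tuple}
Suppose that (b) holds, that any $h$ distinct vertices of $G$ have at most $C$
common neighbors, and that $h\leq m<(1-\rho)d$. Then every separated $m$-tuple
satisfies
$$\Pr[y_1,\ldots,y_m\in Y]\leq Cp^{m-h}\,(1-\rho-m/d)^{-km}.$$
\end{lemma}

\noindent{\bf Proof.}\,
Mark the $km$ vertices of the segments. The root is not marked, and each vertex
has at most $m$ marked children. We may place these before their unmarked
siblings. Then, whenever a marked vertex is to be placed in a set $N_+(u)$, at
most $\rho d+m$ vertices of this set are occupied. So a fraction at least
$1-\rho-m/d$ of it is free.

Consider a \emph{blind} version of the process, in which each marked vertex
chooses uniformly from all of $N_+(u)$. If it chooses an occupied vertex, the
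process is aborted and $Y=\emptyset$. Everything else is unchanged. The
probability of a run is the product of the probabilities of its choices, so each
run of the true process is at most $(1-\rho-m/d)^{-km}$ times as likely as the
same run of the blind one. It remains to prove the bound $Cp^{m-h}$ for the blind
process.

There the vertices of a segment simply follow a random walk from the image of
the parent of its top vertex. We may therefore draw this whole walk when the top
vertex is about to be placed, and reveal its steps to the algorithm as they are
needed. Number the walks in the order in which they are drawn. Conditioned on
everything drawn earlier, each is a random walk from a known vertex.

If $y_1,\ldots,y_m\in Y$, then all $m$ walks are drawn, their endpoints are
distinct, and by $(*)$ they all lead to the same vertex. This vertex is adjacent
to the endpoints of the first $h$ walks, so once these are drawn there are at most
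$C$ candidates for it. By (b), the remaining $m-h$ walks all lead to a given
candidate with conditional probability at most $p^{m-h}$. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{thm:general}.}
Suppose that $\cal B$ occurs. By $(*)$ and (a),
\begin{itemize}
\item[$(**)$] for each $z\in V(T)$, at most $D$ vertices of $Y$ lie among $z$ and
its descendants at most $k-1$ levels below it,
\end{itemize}
since they give distinct paths of length at most $k$ from $f(z)$ to $f(x)$.
Taking $z$ to be the root, we see that all but at most $D$ vertices of $Y$ have a
segment. Letting $z$ range over a segment, we see that it meets the segments of at
most $kD$ vertices of $Y$. Hence we can build a separated $m$-tuple in $Y$ entry
by entry, with at least $|Y|-mkD\geq0.99\rho d$ choices each time.

So on $\cal B$ the set $Y$ contains at least $(0.99\rho d)^m$ separated
$m$-tuples, out of at most $|T|^m$ in the whole tree. As $k\geq2$, condition (a)
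lets us apply Lemma~\ref{lem:tuple} with $h=2$ and $C=D$. By Markov's inequality,
$$\Pr[{\cal B}]\leq
 Dp^{-2}\left(\frac{p|T|}{0.99\rho d\,(1-\rho-m/d)^k}\right)^m.$$
Since $km\leq(1-\rho)d/100$, Bernoulli's inequality gives
$(1-\rho-m/d)^k\geq0.99(1-\rho)^k$. The fraction is therefore at most
$0.9/0.99^2<0.92$. \hfill$\Box$

\section{Graphs with the property ${\cal P}(d,k,t)$}

To obtain the main theorem, we only have to supply values of $D$ and $p$.

\begin{theorem}
\label{thm:main}
Let $G$ have property ${\cal P}(d,k,t)$, where $2\leq k\leq d^{1/8}$. If
$\Delta(T)\leq(1-1/k)d$ and $|T|\leq t/(5k)$, then the algorithm with
$N_+(v)=N(v)$ embeds $T$ in $G$ with high probability.
\end{theorem}

\noindent{\bf Proof.}\,
Let $P_j$ be the largest number of paths of length $j$ between two distinct
vertices. Fix $d$ neighbors of a vertex $u$. A $u$--$v$ path of length $j$ misses
at least $d-j$ of them, and can be extended at $u$ by each one that it misses.
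Hence $(d-j)P_j\leq dP_{j+1}$, and so
$P_j\leq(1-k/d)^{-k}P_k\leq2d^{1/4}$ for $j\leq k$. This gives (a) with
$D=2kd^{1/4}$. A random walk follows any given route with probability at most
$d^{-k}$, and $d^{-k}P_{k+1}\leq d/t$, so (b) holds with $p=d/t$.

Take $\rho=1/k$ and $m=\lfloor d^{3/8}/200\rfloor\leq\rho d/(100kD)$. Since
$(1-1/k)^k\geq\frac14$, we have $p|T|\leq d/(5k)\leq0.9\rho(1-\rho)^kd$. Also
$p\geq d^{-k}$, because the minimum degree ensures $P_{k+1}\geq1$. By
Theorem~\ref{thm:general}, the probability of failure is at most
$$2kd^{2k+1/4}\,0.92^m\leq\exp\big(O(d^{1/8}\log d)-\Omega(d^{3/8})\big),$$
which tends to $0$. \hfill$\Box$

\paragraph{Proof of Theorem~\ref{thm:SV}.}
The hypotheses give $2\leq k\leq\log n\leq d^{1/8}$, $\delta<1-1/k$ and
$\epsilon<(1-1/k)^k/(2k)<1/(2ek)<1/(5k)$. So Theorem~\ref{thm:main} applies.
\hfill$\Box$

\section{Graphs of fixed girth and $C_4$-free graphs}

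The next statement contains Theorems 4.1 and 2.1 of \cite{SV}.

\begin{theorem}
\label{thm:girth}
Fix $k\geq2$ and $0<\epsilon\leq\frac1{2k}$, and let
$\Delta(T)\leq(1-2\epsilon)d$. For any choice of the sets $N_+(v)$, the algorithm
embeds $T$ in $G$ with high probability if either
\begin{itemize}
\item[(i)] $G$ has girth at least $2k+1$ and $|T|\leq\frac14\epsilon d^k$, or
\item[(ii)] $G$ is $C_4$-free, $k=2$, $\epsilon\leq\frac18$ and
$|T|\leq\epsilon d^2$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.}\,
In both cases two vertices are joined by at most one path of each length
$j\leq k$, so (a) holds with $D=k$. After its first step, a random walk can lead
to $v$ only along the unique path of length $k$ from $w_1$ to $v$, so (b) holds
with $p=d^{1-k}$. For $\rho=2\epsilon$, the size condition of
Theorem~\ref{thm:general} becomes $|T|\leq1.8(1-2\epsilon)^k\epsilon d^k$. It
holds because $(1-2\epsilon)^k\geq\frac14$ in case (i) and
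$(1-2\epsilon)^2\geq\frac9{16}$ in case (ii). With
$m=\lfloor\epsilon d/(50k^2)\rfloor$, the probability of failure is at most
$kd^{2k}\,0.92^m\to0$. \hfill$\Box$

\section{Embedding trees in $K_{s,t}$-free graphs}
\label{sec:Kst}

In a $K_{s,t}$-free graph two vertices may share almost all their neighbors, so
(a) is not available. We restore $(**)$ by discarding the children of at most two
vertices. The result contains Theorems 3.1 and 3.5 of \cite{SV}.

\begin{theorem}
\label{thm:Kst}
Fix $s\geq t\geq2$ and let $G$ be $K_{s,t}$-free. If $\Delta(T)\leq d/8$ and
$|T|\leq\frac1{64}s^{-1/(t-1)}d^{t/(t-1)}$, then the algorithm with
$|N_+(v)|=d$ embeds $T$ in $G$ with high probability.
\end{theorem}

\noindent{\bf Proof.}\,
Put $\theta=(s/d)^{1/(t-1)}$, so that $|T|\leq d/(64\theta)$, and let
$\ell=\log^2d$. We use the stopped process of Section~\ref{sec:general} with
$k=2$ and $\rho=\frac12$.

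The double counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} shows that for
every vertex $v$ and every set $A\subseteq V(G)\setminus\{v\}$,
\begin{equation}
\label{eq:KST}
\sum_{u\in A}|N_+(u)\cap N_+(v)|\leq(\theta|A|+t)d.
\end{equation}
Indeed, for $b\in N_+(v)$ let $a_b$ count the vertices $u\in A$ with
$b\in N_+(u)$. Any $t-1$ vertices of $A$ have fewer than $s$ common neighbors in
$N_+(v)$, so $\sum_b\binom{a_b}{t-1}\leq s\binom{|A|}{t-1}$. Hence
$\sum_b\max(a_b-t,0)^{t-1}\leq s|A|^{t-1}$, and by convexity the average of the
$d$ numbers $a_b$ is at most $\theta|A|+t$.

Taking $A=N_+(w)\setminus\{v\}$ in (\ref{eq:KST}), we see that a random walk from
$w$ leads to $v$ with probability at most $\theta+t/d\leq2\theta$. So (b) holds
with $p=2\theta\geq1/d$, and $p|T|\leq d/32$. Taking instead $A$ to be
$$M_v=\{u\neq v:\ |N_+(u)\cap N_+(v)|\geq d/\ell\}$$
and using $\theta\leq1/(2\ell)$, we get $|M_v|\leq2t\ell$.

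Call a vertex of $T$ \emph{big} if it has at least $d/\ell$ children. Let
$\cal E$ be the event that three big vertices are embedded in the same set $M_v$.
For $t=2$ these sets are empty. For $t\geq3$ we have $|T|\leq d^{3/2}$, so there
are at most $\ell\sqrt d$ big vertices. Fix three of them. If the first to be
embedded is placed at $u$, the other two must land in $\bigcup_{v\in M_u}M_v$,
a set of size at most $(2t\ell)^2$. Each of them has at least $d/4$ free vertices
to choose from. Thus
$$\Pr[{\cal E}]\leq(\ell\sqrt d)^3\,(16t^2\ell^2/d)^2=o(1).$$

Now suppose that $\cal B$ occurs and $\cal E$ does not. A vertex with at least
$d/\ell$ children in $Y$ is big and is embedded in $M_{f(x)}$, so there are at
most two such vertices. Removing their children from $Y$ leaves a set $Y'$ of size
more than $d/4$, which satisfies $(**)$ with $D=d/\ell+1$. Let
$m=\lfloor\ell/100\rfloor$. As in the proof of Theorem~\ref{thm:general}, $Y'$
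contains at least $(|Y'|-2mD)^m\geq(d/5)^m$ separated $m$-tuples.
Lemma~\ref{lem:tuple} with $h=t$ and $C=s$, followed by Markov's inequality, gives
$$\Pr[{\cal B}\setminus{\cal E}]\leq
 sp^{-t}\left(\frac{p|T|}{(d/5)(1/2-m/d)^2}\right)^m
 \leq sd^t\left(\frac58+o(1)\right)^m=o(1).$$
Hence $\Pr[{\cal B}]=o(1)$. \hfill$\Box$

\section{Concluding remarks}

We end with two comments on the scope of the argument.

\begin{itemize}
\item Sudakov and Vondr\'ak apply Theorem~\ref{thm:SV} to random graphs by
checking that these have property ${\cal P}(d,k,t)$
\cite[Proposition 5.1]{SV}. That computation is independent of the embedding
argument, and we have not repeated it.

\item Theorems~\ref{thm:main} and~\ref{thm:girth} allow the algorithm to choose
among all free neighbors. Theorem~\ref{thm:Kst}, like its original, restricts it
to $d$ prescribed neighbors of each vertex. Lemma~\ref{lem:tuple} has no such
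restriction, and it would be interesting to remove it for $K_{s,t}$-free graphs as
well, as suggested in \cite{SV}.
\end{itemize}

\end{document}
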